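\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thmgl}{Theorem}
\newtheorem{propgl}{Proposition}
\newtheorem{lemgl}{Lemma}
\newtheorem{corgl}{Corollary}
\newtheorem{defgl}{Definition}
\theoremstyle{definition}
\newtheorem{remgl}{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\ch}{{\rm ch}\,}
\newcommand{\up}{{\land}}
\newcommand{\dn}{{\vee}}
\newcommand{\oo}{{\rm o}}
\newcommand{\xx}{{\times}}

\begin{document}

\title[A short proof of Tange's resolutions]{A short proof of Tange's
tilting and injective resolutions for the general linear and symplectic
group}
\author{Claude}
\date{Autonomous unpublished manuscript}

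\begin{abstract}
Tange has shown that the induced modules of a general linear or
symplectic group in characteristic $p$, labelled by partitions with all
hook lengths less than $p$, have tilting and truncated injective
resolutions whose multiplicities are given by Kazhdan-Lusztig
polynomials. We prove both theorems directly from textbook facts about
reductive groups. The proof needs no recursion for the Kazhdan-Lusztig
polynomials, no equivalences of categories, and no information about
translates of irreducible modules. It also recovers the tilting
characters and decomposition numbers found earlier by Li and Tange.
\end{abstract}

\maketitle

\section*{Introduction}
This note is about the induced modules $\nabla(\lambda)$ of $\GL_n$ and
$\Sp_n$ in characteristic $p$, for weights given by partitions whose hook
lengths are less than $p$. Their composition factors and the
corresponding tilting characters were determined by Tange \cite{T1}
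($\GL_n$) and Li-Tange \cite{LT} ($\Sp_n$). In \cite[Thms~1,2]{T2} Tange
went on to resolve these modules by tilting modules, and by the injectives
of a truncated category, with multiplicities given by certain
Kazhdan-Lusztig polynomials $p_{\lambda\mu}$ and $r_{\lambda\mu}$. We give
a simpler proof of these two theorems in the same generality. It uses no
result about modules from any of the three papers.

The resolutions in \cite{T2} are iterated mapping cones. This construction
comes from Brundan-Stroppel \cite[Thm~5.3]{BS} and Cox-De Visscher
\cite[Thm~9.1]{CdV}, and it is also used in the later work
\cite[Sect~7]{BDHN} on Hecke categories. We keep the cones, but we do
without the two groups of results on which they depend in \cite{T2}.

The first group consists of the recursions for $p_{\lambda\mu}$ and
$r_{\lambda\mu}$ in \cite[Prop~3]{T2}, against which the cones are
compared summand by summand. Instead we attach to each complex a
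$q$-Euler characteristic that remembers all its terms. For graded modules,
as in \cite{BS}, this is a familiar device. The point is that no grading
is needed when the invariant is attached to the complex rather than to the
module it resolves. All multiplicities then follow from the identity
$$([\nu^+]+q[\nu^-])-q[\nu^-]=[\nu^+]$$
and its mirror image.

The second group consists of the translation equivalence and translation
projection theorems \cite[Props~1,2]{T2}, which are imported from
\cite{T1} and \cite{LT}. Their proofs determine the translates of the
irreducible modules, and their hypotheses have to be checked for each kind
of diagram move. Instead we compose the moves into a single functor, of
which we only compute the effect on characters. One Krull-Schmidt count
then deals with tilting and injective modules together. For tilting
modules this count is the argument of \cite[E.11]{Jan}, which is also used
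in \cite{T1}. The diagrams and their moves are those of \cite{T1} and
\cite{LT}, and our functor is an analogue of the cup and cap functors of
\cite{BS}.

The plan is as follows. Section~\ref{ss.groups} lists the standard facts
we use and Section~\ref{ss.diagrams} sets up the diagrams. In
Section~\ref{ss.sum} we give a short derivation of what we need from the
reduced Jantzen sum formula of \cite[Sect~3]{T1} and \cite[Sect~3]{LT},
and in Section~\ref{ss.translation} we construct the functor. The
polynomials are defined in Section~\ref{s.polynomials}. In
Section~\ref{s.resolutions} we prove the two theorems and deduce the
multiplicity formulas of \cite{T1} and \cite{LT} and the Kazhdan-Lusztig
theory of \cite{T2}.

\section{Preliminaries}
\subsection{Reductive groups}\label{ss.groups}
The group $G$ is $\GL_n$ or $\Sp_n$, $n=2m$, over an algebraically closed
field of characteristic $p>0$, and $V$ is its natural module. For $\Sp_n$
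the arrow diagrams require $p$ to be odd.\footnote{For $\Sp_n$ and $p=2$
the only induced modules concerned are the trivial module and $V$. Both
are irreducible and there is nothing to prove.} All modules are finite
dimensional. Weights are elements of $\mb Z^n$, resp.\ $\mb Z^m$, with
standard basis $\ve_i$, and $\rho=(n,\ldots,1)$, resp.\ $(m,\ldots,1)$.
For $\lambda$ in the set $X^+$ of dominant weights we write $L(\lambda)$,
$\nabla(\lambda)$, $\Delta(\lambda)$ and $T(\lambda)$ for the irreducible,
induced, Weyl and indecomposable tilting module. For
$\Gamma\subseteq X^+$, $\mc C_\Gamma$ is the category of modules whose
composition factors have their highest weights in $\Gamma$.

The Weyl character $\chi(\lambda)$ is defined for every weight, and it is
alternating in $\lambda+\rho$ under the Weyl group. It vanishes exactly
when $\lambda+\rho$ has two equal entries or, for $\Sp_n$, a zero entry or
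two opposite entries. The \emph{content} of $\lambda$ is the multiset of
the residues mod $p$ of the entries of $\lambda+\rho$, taken up to sign
for $\Sp_n$. We will use the following facts.

\begin{enumerate}[(F1)]
\item Every module is the direct sum of submodules, one for each content,
whose composition factors have highest weights of that content. If
$\Ext^1_G(L(\lambda),L(\mu))\ne0$, then $[\nabla(\lambda):L(\mu)]\ne0$ or
$[\nabla(\mu):L(\lambda)]\ne0$. See \cite[II.7.3, 2.14]{Jan}.

\item Good filtrations and Weyl filtrations pass to direct summands and to
tensor products with $U=V$ or $V^*$, and
$\chi(\lambda)\,\ch U=\sum_\ve\chi(\lambda+\ve)$, summed over the weights
$\ve$ of $U$. If $M$ has a Weyl filtration and $N$ a good filtration, then
$\Ext^i_G(M,N)=0$ for $i>0$. See \cite[II.4.13, 4.16, 4.21, 5.8]{Jan}.

\item (Jantzen's sum formula \cite[II.8.19]{Jan}.) For $\lambda\in X^+$
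put
$$J(\lambda)=-\sum_{(\alpha,t)}v_p(t)\,\chi(\lambda-t\alpha),$$
where $\alpha$ runs over the positive roots, $t$ over the multiples of $p$
with $0<t<\la\lambda+\rho,\alpha^\vee\ra$, and $v_p$ is the $p$-adic
valuation. Then $\ch L(\mu)$ has nonzero coefficient in $J(\lambda)$ if
and only if $\mu\ne\lambda$ and $[\nabla(\lambda):L(\mu)]\ne0$.

\item Let $\Gamma\subseteq X^+$ be finite, with a partial order $\preceq$
such that $\lambda\in\Gamma$ and $[\nabla(\lambda):L(\mu)]\ne0$ imply
$\mu\in\Gamma$ and $\mu\preceq\lambda$. Then $\mc C_\Gamma$ is a highest
weight category for $\preceq$, and its standard, costandard and tilting
modules and its $\Ext$-groups are those of $G$. In particular,
$T(\lambda)$ has the section $\nabla(\lambda)$ once, its other sections
$\nabla(\mu)$ have $\mu\prec\lambda$, and the injective hull
$I_\Gamma(\mu)$ of $L(\mu)$ in $\mc C_\Gamma$ has a good filtration with
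$(I_\Gamma(\mu):\nabla(\lambda))=[\nabla(\lambda):L(\mu)]$ for
$\lambda\in\Gamma$. This is the general theory of truncation, see
\cite[Sect~3]{CPS1}, \cite[Appendix]{D} and \cite[Ch~A]{Jan}.
\end{enumerate}
By unitriangularity, a tilting module in $\mc C_\Gamma$ is determined by
its character, and so is an injective one.

\subsection{Arrow diagrams}\label{ss.diagrams}
First let $G=\GL_n$. Fix $s=(s_1,s_2)$ with $1\le s_1,s_2\le p$ and
$s_1+s_2\le n$, and put $a=n-s_1+1$ and $b=s_2$. The \emph{windows} are
the intervals of integers $A=[a,a+p-1]$ and $B=[b-p+1,b]$. Let
$\Lambda(s)$ be the set of $\lambda\in X^+$ such that $\lambda+\rho$ has
$s_1$ entries in $A$, $s_2$ entries in $B$, and remaining entries
$a-1,\ldots,b+1$. These weights are the pairs of partitions
$[\lambda^1,\lambda^2]$ with $l(\lambda^h)\le s_h\le p-\lambda^h_1$. A
\emph{node} is a pair $(y,z)\in A\times B$ whose \emph{level} $y-z$ is
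divisible by $p$.

Next let $G=\Sp_n$. Fix $s$ with $1\le s\le\min(m,p)$ and put $a=m-s+1$.
Now $A=[a,a+p-1]$ is the only window. Let $\Lambda(s)$ be the set of
$\lambda\in X^+$ such that $\lambda+\rho$ has $s$ entries in $A$ and
remaining entries $a-1,\ldots,1$. These weights are the partitions with
$l(\lambda)\le s\le p-\lambda_1$. A \emph{node} is a pair
$(y,z)\in A\times A$ with $y\ge z$ whose \emph{level} $y+z$ is divisible
by $p$. Exactly one node, the \emph{zero node}, has $y=z$.

In both cases we call $y$ and $z$ the \emph{values} of the node. Each
integer in a window is a value of exactly one node. The nodes of a given
level, arranged from left to right by increasing $y$, form a \emph{side}.
There are at most two sides. For $\Sp_n$ the first node of a side is
either the zero node or has $y=z+1$.

The \emph{arrow diagram} of $\lambda\in\Lambda(s)$ has an arrow $\up$ at
the node $(y,z)$ if $y$ is an entry of $\lambda+\rho$, and an arrow $\dn$
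if $z$ is an entry. We write $\oo$ for a node with no arrow and $\xx$ for
a node with both. Arrows that are not part of a $\xx$ are \emph{single}.
There is one exception: an occupied zero node carries just one arrow, and
we may give it either direction. The single arrows on a side, read from
left to right, form the \emph{sequence} of that side.

Two diagrams are in the same \emph{class} if they have the same number of
arrows at each node and the same number of $\up$'s on each side. Here the
$\up$'s in $\xx$'s are included, and for $\Sp_n$ the $\up$'s are counted
mod $2$. Different diagrams in a class belong to different weights, so we
regard a class as a subset of $\Lambda(s)$ in which every weight has a
chosen diagram. These subsets partition $\Lambda(s)$.

A \emph{descent} is a pair of arrows in one sequence, in positions $i<j$
say, that reads $\dn\up$ or, for $\Sp_n$ only, $\up\up$. To \emph{reverse}
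a pair is to change the direction of both its arrows. Reversing a descent
preserves the class. We write $\mu\preceq\lambda$ if $\mu$ arises from
$\lambda$ by successively reversing descents. The \emph{length}
$\ell(\lambda)$ is the sum of $j-1$ over all $\up$'s in the sequences of
$\lambda$, where $j$ is the position of that $\up$ in its sequence.
Reversing a descent lowers the length by $j-i$ for $\dn\up$ and by $i+j-2$
for $\up\up$. So $\preceq$ is a partial order.

A descent is \emph{elementary} if reversing it lowers the length by $1$.
Thus it is a $\dn\up$ in consecutive positions or a $\up\up$ in positions
$1,2$. A sequence without a consecutive $\dn\up$ has the form
$\up\cdots\up\dn\cdots\dn$. So every weight that is not minimal in its
class has an elementary descent. Likewise, every weight that is not
maximal arises by reversing an elementary descent.

For example, take $G=\Sp_8$, $p=7$, $s=4$ and $\lambda=(3,2,2)$, so that
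$\lambda+\rho=(7,5,4,1)$. One side consists of the zero node $(7,7)$. The
other has nodes $(4,3),(5,2),(6,1)$ and sequence $\up\up\dn$. Reversing
the only descent gives the weight $(3)$.

\begin{remgl}\label{rem.classes}
The sequences, order and length above are those of \cite[Sect~1.2]{T2};
for $\Sp_n$ we have drawn the part to the right of the wall already
rotated. The theorems of \cite{T2} are stated for the intersections of
$\Lambda(s)$ with the dot orbits of a group $H$. These are exactly our
classes, for the following reason.

For $\GL_n$, $H$ is the affine Weyl group, whose orbits are determined by
the content and the sum of the entries. The content fixes the number of
arrows at each node. Turning a $\dn$ of level $t$ into a $\up$ adds $t$ to
the sum, and there are $s_1$ arrows $\up$ in all. So, given the content,
fixing the sum amounts to fixing the number of $\up$'s on each side.

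For $\Sp_n$, $H$ is the affine Weyl group of type $D_s$. It permutes the
first $s$ entries $x_i$ of $\lambda+\rho$ and replaces them by
$\pm x_i+l_ip$, with an even number of minus signs and $\sum l_i$ even. An
entry of level $t$ stays in $A$ only under $x_i\mapsto x_i$ and
$x_i\mapsto t-x_i$. As $t/p$ has different parities on different sides,
the conditions say that an even number of arrows is reversed on each side.
\end{remgl}

\subsection{The sum formula}\label{ss.sum}
From now on $\Lambda$ denotes a class.

\begin{lemgl}\label{lem.sum}
Let $\lambda\in\Lambda$.
\begin{enumerate}[{\rm(i)}]
\item If $[\nabla(\lambda):L(\mu)]\ne0$, then $\mu\in\Lambda$ and
$\mu\preceq\lambda$. Hence {\rm(F4)} applies to $\Lambda$.
\item If $\mu$ arises from $\lambda$ by reversing an elementary descent,
then $(I_\Lambda(\mu):\nabla(\lambda))\ne0$ and
$(T(\lambda):\nabla(\mu))\ne0$.
\end{enumerate}
\end{lemgl}
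\begin{proof}
We first show that
\begin{equation}\label{eq.sum}
J(\lambda)=\sum_\mu m_\mu\chi(\mu)\quad\text{with all }m_\mu\ne0,
\end{equation}
where $\mu$ runs over the weights obtained from $\lambda$ by reversing one
descent. Different descents give different weights, so it is enough to
match the surviving terms $(\alpha,t)$ of $J(\lambda)$ with the descents.
Put $x=\lambda+\rho$. Since $t\ge p$, we have $x_i-t<a$ for all $i$.

Let $G=\GL_n$ and $\alpha=\ve_i-\ve_j$. Then also $x_j+t>b$. The new
entries $x_i-t$ and $x_j+t$ lie strictly between $x_j$ and $x_i$, so in a
nonzero term they are not entries of $x$. This forces
$x_j<x_i-t\le b$ and $a\le x_j+t<x_i$. Hence $(x_j+t,x_j)$ and
$(x_i,x_i-t)$ are nodes of level $t$ that carry a descent $\dn\up$, and
passing to $x-t\alpha$ reverses it. Conversely, each descent gives one
such nonzero term.

Let $G=\Sp_n$. There are three cases.
\begin{enumerate}[(a)]
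\item $\alpha=\ve_i-\ve_j$. Then $x_j<x_i-t<a$, so $x_i-t$ repeats another
entry and the term vanishes.
\item $\alpha=\ve_i+\ve_j$ with $i<j$ and $j>s$, or $\alpha=2\ve_i$. For
the first root we have $-a<-x_j<x_i-t<a$. So $|x_i-t|$ is zero or an entry
of $x$, and the term vanishes unless $x_i-t=x_j$. For the second root we
have $0<x_i-t<a$, so $x_i-t=x_j$ for a unique $j>\max(i,s)$. Whenever
$x_i-t=x_j$ with $j>s$, both $(\ve_i+\ve_j,t)$ and $(2\ve_i,t)$ occur in
$J(\lambda)$, and the two vectors $x-t\alpha$ differ by the transposition
$(i\,j)$. So these terms cancel in pairs.
\item $\alpha=\ve_i+\ve_j$ with $i<j\le s$. In a nonzero term $x_i-t$ and
$x_j-t$ must be $\le-a$, so $a\le t-x_i<t-x_j<x_i$. Thus $x_i$ and $x_j$
are values of nodes of level $t$. As $x_i-t/2>|x_j-t/2|$, the arrow of
$x_i$ is a $\up$ to the right of the arrow of $x_j$. Up to signs,
$x-t\alpha$ is obtained by reversing these two arrows, and the term is
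nonzero exactly when both are single. Each descent gives one such term.
\end{enumerate}
This proves \eqref{eq.sum}, and (i) follows from (F3) by induction on
$\ell(\lambda)$.

In (ii) we have $\ell(\mu)=\ell(\lambda)-1$, so
$\mu\preceq\kappa\prec\lambda$ implies $\kappa=\mu$. By (i), the
coefficient of $\ch L(\mu)$ in \eqref{eq.sum} is therefore $m_\mu$. So
$(I_\Lambda(\mu):\nabla(\lambda))=[\nabla(\lambda):L(\mu)]\ne0$. The
kernel of $T(\lambda)\twoheadrightarrow\nabla(\lambda)$ contains the
radical of $\Delta(\lambda)\subseteq T(\lambda)$, so it has $L(\mu)$ as a
composition factor. It is filtered by modules $\nabla(\kappa)$ with
$\kappa\prec\lambda$, and one of these must be $\nabla(\mu)$.
\end{proof}

By (i) and (F1), $\mc C_{\Lambda(s)}$ is the direct sum of the distinct
categories $\mc C_\Lambda$.

\subsection{The translation functors}\label{ss.translation}
A \emph{move} $(u,w)$ is one of the following operations on diagrams.
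\begin{enumerate}[(a)]
\item The nodes $u$ and $w$ are neighbours on a side, and one arrow is
transferred from $u$ to $w$, keeping its direction. The value it is sent
to must be unoccupied.
\item $G=\Sp_n$, $u=w$ is the first node of a side, and a single arrow at
$u$ is reversed.
\end{enumerate}
On a given diagram a move has $0$, $1$ or $2$ \emph{outcomes}. Fix a move
that has an outcome on some diagram of $\Lambda$. All its outcomes on
$\Lambda$ lie in one class $\tilde\Lambda$.

\begin{lemgl}\label{lem.move}
To the move there belongs an exact functor
$F:\mc C_\Lambda\to\mc C_{\tilde\Lambda}$ that preserves good and Weyl
filtrations, such that $\ch F\nabla(\lambda)$ is the sum of the
$\chi(\mu)$ over the outcomes $\mu$ on $\lambda$. The functor
$\mc C_{\tilde\Lambda}\to\mc C_\Lambda$ of the opposite move $(w,u)$ is
left and right adjoint to $F$.
\end{lemgl}
\begin{proof}
Reversing the arrow at the zero node changes no weight, and there we take
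the identity functor. Otherwise put $U=V^*$ if $w$ lies to the left of
$u$, and $U=V$ if not. (For $\Sp_n$ we have $V\cong V^*$.)

A nonzero term of $\chi(\lambda)\,\ch U$ has a dominant label, obtained by
changing one entry of $\lambda+\rho$ by a step $\pm1$. If this label has
the content of $\tilde\Lambda$, then the step is a translate, by a
multiple of $p$, of a step from a value of $u$ to a value of $w$. So for
each window it has a translate inside that window. As a window consists of
$p$ consecutive integers, the step cannot enter or leave it. Nor can the
step lie outside the windows, for then the term would vanish. So the label
lies in $\Lambda(s)$ and arises by taking an arrow from $u$ to $w$. These
labels are just the outcomes of the move, except that an arrow leaving the
zero node may also change its direction. In that case the parity of the
number of $\up$'s changes, and the label is not in $\tilde\Lambda$.

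For $M\in\mc C_\Lambda$ consider the summand of $M\ot U$ with the content
of $\tilde\Lambda$. It lies in $\mc C_{\Lambda(s)}$ for
$M=\nabla(\lambda)$ by the above, and hence for all $M$ by exactness. Let
$FM$ be its component in $\mc C_{\tilde\Lambda}$. Then $FM$ is a natural
summand of $M\ot U$ whose complement has no composition factor in
$\mc C_{\tilde\Lambda}$. The assertions now follow from (F2) and the
two-sided adjunction between $-\ot U$ and $-\ot U^*$.
\end{proof}

A composite of such functors will be called a \emph{translation}. It is
exact and preserves tilting modules. It also preserves injectives, since
it has an exact left adjoint.

Now fix an elementary descent of some $\lambda\in\Lambda$. We remove it by
moves as follows. The \emph{slides}
$\gamma\oo\leftrightarrow\oo\gamma$ and
$\gamma\xx\leftrightarrow\xx\gamma$ of a single arrow $\gamma$ are moves
that do not change the sequences. If the descent is $\up\up$, we slide its
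left arrow to the first node of the side and reverse it there. In either
case the descent now reads $\dn\up$. We slide its right arrow to the left
until the two occupy neighbouring nodes, and then make the move
$\dn\up\mapsto\oo\xx$. None of these moves puts a $\xx$ on the zero node.
Let $\Lambda'$ be the class of the result. It has two single arrows fewer
than $\Lambda$.

For $\nu\in\Lambda'$ let $\nu^+\in\Lambda$ be the weight whose sequences
are those of $\nu$ with the descent reinserted in its old positions. Let
$\nu^-$ be $\nu^+$ with this descent reversed. The weights $\nu^\pm$ are
pairwise distinct, and $\lambda$ is one of the $\nu^+$. Inserting arrows
destroys no descents, so $\kappa\preceq\nu$ implies
$\kappa^+\preceq\nu^+$ and $\kappa^-\preceq\nu^-$.

\begin{propgl}\label{prop.theta}
There is a translation $\Theta:\mc C_{\Lambda'}\to\mc C_\Lambda$ such that
for every $\nu\in\Lambda'$ we have an exact sequence
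\begin{equation}\label{eq.ses}
0\to\nabla(\nu^-)\to\Theta\nabla(\nu)\to\nabla(\nu^+)\to0
\end{equation}
and isomorphisms $\Theta T(\nu)\cong T(\nu^+)$ and
$\Theta I_{\Lambda'}(\nu)\cong I_\Lambda(\nu^-)$.
\end{propgl}
\begin{proof}
Let $\Theta^*:\mc C_\Lambda\to\mc C_{\Lambda'}$ be the translation given
by the above moves, and let $\Theta$ be given by the opposite moves in the
opposite order. The first move of $\Theta$ turns $\oo\xx$ into $\dn\up$ or
$\up\dn$, and each later move has exactly one outcome. So
$$\ch\Theta\nabla(\nu)=\chi(\nu^+)+\chi(\nu^-)\quad\text{and}\quad
\ch\Theta^*\nabla(\nu^\pm)=\chi(\nu).$$
Since $\nu^-\prec\nu^+$, the good filtration of $\Theta\nabla(\nu)$ can be
arranged as in \eqref{eq.ses}.

Let $(Q,R)$ be $(T(\nu),T(\nu^+))$, resp.\
$(I_{\Lambda'}(\nu),I_\Lambda(\nu^-))$. The sections of $\Theta Q$ are the
$\nabla(\kappa^\pm)$ with $\nabla(\kappa)$ a section of $Q$. Among their
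labels $\nu^+$ is the greatest, resp.\ $\nu^-$ is the least. As $\Theta Q$
is tilting, resp.\ injective, it follows that $\Theta Q\cong R\oplus R'$
for some $R'$. Comparing characters gives
$$\Theta^*R\oplus\Theta^*R'\cong\Theta^*\Theta Q\cong Q\oplus Q.$$
By Lemma~\ref{lem.sum}(ii) both $\nabla(\nu^+)$ and $\nabla(\nu^-)$ occur
in $R$. So $\nabla(\nu)$ occurs twice in $\Theta^*R$, whereas it occurs
once in the indecomposable module $Q$. By Krull-Schmidt, $\Theta^*R'=0$.
But $R'$ is filtered by modules $\nabla(\kappa^\pm)$, none of which is
killed by $\Theta^*$. Hence $R'=0$.
\end{proof}

\section{The polynomials}\label{s.polynomials}
For $\lambda\in\Lambda$ we form a set $c_\lambda$ of disjoint pairs of
single arrows, called \emph{arcs}. In each sequence we repeatedly join and
strike out a consecutive pair $\dn\up$, until only
$\up\cdots\up\dn\cdots\dn$ is left. This is the usual matching of
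brackets, and its arcs are the \emph{caps}. For $\Sp_n$ we then join the
remaining $\up$'s in consecutive pairs from the left; these arcs are the
\emph{curls}. The set $co_\lambda$ is formed by the same rule with $\up$
and $\dn$ interchanged. For a set $S$ of arcs, $\lambda^S\in\Lambda$
denotes the weight obtained by reversing all pairs in $S$.

\begin{defgl}\label{def.pol}
In the free $\mb Z[q]$-module $K_\Lambda$ with basis $[\lambda]$,
$\lambda\in\Lambda$, put
$$D_\lambda=\sum_{S\subseteq c_\lambda}q^{|S|}[\lambda^S]
=\sum_\mu d_{\lambda\mu}[\mu],\qquad
E_\mu=\sum_{S\subseteq co_\mu}q^{|S|}[\mu^S]
=\sum_\lambda e_{\lambda\mu}[\lambda].$$
Let $(p_{\lambda\mu})$ and $(r_{\lambda\mu})$ be the inverses of the
unitriangular matrices $(d_{\lambda\mu}(-q))$ and $(e_{\lambda\mu}(-q))$.
The coefficients of $q^i$ in $p_{\lambda\mu}$ and $r_{\lambda\mu}$ are
written $p^i_{\lambda\mu}$ and $r^i_{\lambda\mu}$.
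\end{defgl}

So the $D_\lambda$ and the $E_\mu$ are bases of $K_\Lambda$, and
\begin{equation}\label{eq.inverse}
[\lambda]=\sum_{i,\mu}(-q)^ip^i_{\lambda\mu}D_\mu,\qquad
[\mu]=\sum_{i,\lambda}(-q)^ir^i_{\lambda\mu}E_\lambda.
\end{equation}
In the situation of Proposition~\ref{prop.theta} define $\mb Z[q]$-linear
maps $\theta^\pm:K_{\Lambda'}\to K_\Lambda$ by
$$\theta^+[\nu]=[\nu^+]+q[\nu^-],\qquad\theta^-[\nu]=[\nu^-]+q[\nu^+].$$
The set $c_{\nu^+}$ consists of $c_\nu$ and the inserted pair, and
$co_{\nu^-}$ consists of $co_\nu$ and the inserted pair. Therefore
\begin{equation}\label{eq.theta}
\theta^+D_\nu=D_{\nu^+},\qquad\theta^-E_\nu=E_{\nu^-}.
\end{equation}

\begin{remgl}\label{rem.pol}
These are the polynomials of \cite[Sect~2]{T2}. There $d_{\lambda\mu}$ is
nonzero when $\mu\preceq\lambda$ and each arc of $c_\lambda$ is either
kept or reversed in $\mu$, and its degree is the number of reversed arcs.
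So we only need that such a $\mu$ agrees with $\lambda$ at the unjoined
arrows. Reversing a descent never increases the number of $\up$'s in a
final segment of a sequence. A final segment that starts at an unjoined
$\dn$ consists of caps and unjoined $\dn$'s, so these $\dn$'s are kept.
Counting $\up$'s (mod $2$ for $\Sp_n$, where at most one $\up$ on a side
is unjoined) shows that the unjoined $\up$'s are kept as well. The
argument for $e_{\lambda\mu}$ is symmetric.
\end{remgl}

\section{Tilting and injective resolutions}\label{s.resolutions}
By Remarks~\ref{rem.classes} and \ref{rem.pol}, the next two statements
are Theorems~1 and 2 of \cite{T2}.

\begin{thmgl}\label{thm.tilting}
For every $\lambda\in\Lambda$ there is a finite exact sequence
$$\cdots\to C_1\to C_0\to\nabla(\lambda)\to0\quad\text{with}\quad
C_i\cong\bigoplus_{\mu\in\Lambda}p^i_{\lambda\mu}T(\mu).$$
\end{thmgl}
\begin{proof}
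For a finite complex $C$ with terms $C_i\cong\bigoplus_\mu m^i_\mu T(\mu)$,
$i\ge0$, put
$$\la C\ra=\sum_{i,\mu}(-q)^im^i_\mu D_\mu\in K_\Lambda.$$
The $q^iD_\mu$ are linearly independent over $\mb Z$, so $\la C\ra$
determines every $m^i_\mu$. By \eqref{eq.inverse} we must therefore find a
finite tilting resolution $C$ of $\nabla(\lambda)$ with
$\la C\ra=[\lambda]$.

We use induction on the number of single arrows and, within a class, on
$\preceq$. If $\lambda$ is minimal, then $\nabla(\lambda)=T(\lambda)$ and
$D_\lambda=[\lambda]$, and we are done. Otherwise $\lambda$ has an
elementary descent, so $\lambda=\nu^+$ as in Proposition~\ref{prop.theta}.
Let $C'$ and $C''$ be the resolutions of $\nabla(\nu)$ and $\nabla(\nu^-)$
given by induction. By Proposition~\ref{prop.theta} and \eqref{eq.theta},
$\Theta C'$ is a tilting resolution of $\Theta\nabla(\nu)$ with
$\la\Theta C'\ra=\theta^+\la C'\ra=\theta^+[\nu]$.

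The augmented complex $\Theta C'\to\Theta\nabla(\nu)\to0$ is finite and
exact and its terms have good filtrations. By (F2) it stays exact under
$\Hom_G(M,-)$ for every tilting module $M$. So the injection in
\eqref{eq.ses} lifts, degree by degree, to a chain map $C''\to\Theta C'$.
Its cone $C$ has terms $C_i=\Theta C'_i\oplus C''_{i-1}$, and by the long
exact homology sequence it resolves the cokernel $\nabla(\nu^+)$. Finally,
\[\la C\ra=\la\Theta C'\ra-q\la C''\ra=\theta^+[\nu]-q[\nu^-]=[\nu^+].
\qedhere\]
\end{proof}

\begin{thmgl}\label{thm.injective}
For every $\mu\in\Lambda$ there is a finite exact sequence
$$0\to\nabla(\mu)\to C^0\to C^1\to\cdots\quad\text{with}\quad
C^i\cong\bigoplus_{\lambda\in\Lambda}r^i_{\lambda\mu}I_\Lambda(\lambda).$$
\end{thmgl}
\begin{proof}
For a finite complex with terms
$C^i\cong\bigoplus_\lambda m^i_\lambda I_\Lambda(\lambda)$ we now put
$\la C\ra=\sum_{i,\lambda}(-q)^im^i_\lambda E_\lambda$. We need a
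resolution with $\la C\ra=[\mu]$, and we use the same induction with
$\preceq$ reversed. If $\mu$ is maximal, then $\nabla(\mu)=I_\Lambda(\mu)$
and $E_\mu=[\mu]$. Otherwise $\mu=\nu^-$ as in
Proposition~\ref{prop.theta}. Let $C'$ and $C''$ be the resolutions of
$\nabla(\nu)$ and $\nabla(\nu^+)$ given by induction. The surjection in
\eqref{eq.ses} extends to a map of injective resolutions
$\Theta C'\to C''$. Its shifted cone $C$, with terms
$C^i=\Theta(C')^i\oplus(C'')^{i-1}$, resolves the kernel $\nabla(\nu^-)$.
By Proposition~\ref{prop.theta} and \eqref{eq.theta},
$\la C\ra=\theta^-[\nu]-q[\nu^+]=[\nu^-]$.
\end{proof}

We have not used the multiplicity formulas \cite[Thms~6.1,7.1]{T1} and
\cite[Thms~6.1,7.1]{LT}. They now follow, as do the three corollaries in
\cite[Sect~3]{T2}.

\begin{corgl}
For $\lambda,\mu\in\Lambda$ we have
$(T(\lambda):\nabla(\mu))=d_{\lambda\mu}(1)$ and
$[\nabla(\lambda):L(\mu)]=e_{\lambda\mu}(1)$. Moreover,
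$\ch L(\lambda)=\sum_{\mu\preceq\lambda}r_{\lambda\mu}(-1)\chi(\mu)$.
\end{corgl}
\begin{proof}
The two theorems give
$\chi(\lambda)=\sum_\mu p_{\lambda\mu}(-1)\,\ch T(\mu)$ and
$\chi(\mu)=\sum_\lambda r_{\lambda\mu}(-1)\,\ch I_\Lambda(\lambda)$.
Inverting these systems and using (F4) yields the first two formulas. The
third is the inverse of the second.
\end{proof}

\begin{corgl}\label{cor.ext}
For $\lambda,\mu\in\Lambda$ the dimension of
$\Ext^i_G(L(\lambda),\nabla(\mu))$ is $r^i_{\lambda\mu}$. It is zero
unless $i\equiv\ell(\lambda)-\ell(\mu)\pmod2$.
\end{corgl}
\begin{proof}
An even number of single arrows lies between the ends of an arc, so
reversing an arc changes the length by an odd number. Hence
$e_{\lambda\mu}(-q)=(-1)^{\ell(\lambda)-\ell(\mu)}e_{\lambda\mu}(q)$.
This says that $q\mapsto-q$ acts on the matrix as conjugation by a
diagonal matrix of signs, so the $r_{\lambda\mu}$ satisfy the same
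identity. Now apply $\Hom_G(L(\lambda),-)$ to the resolution in
Theorem~\ref{thm.injective}. The resulting complex has dimension
$r^i_{\lambda\mu}$ in degree $i$. It is concentrated in degrees of one
parity, so its differentials vanish. By (F4) it computes $\Ext_G$.
\end{proof}

\begin{corgl}
The category $\mc C_\Lambda$ has a Kazhdan-Lusztig theory with respect to
$\ell$, and for $\lambda,\mu\in\Lambda$
$$\sum_{i\ge0}\dim\Ext^i_G(L(\lambda),L(\mu))\,q^i
=\sum_{\nu\preceq\lambda,\mu}r_{\lambda\nu}r_{\mu\nu}.$$
In particular, only degrees $i\equiv\ell(\lambda)-\ell(\mu)\pmod2$ occur.
\end{corgl}
\begin{proof}
By contravariant duality,
$\Ext^i_G(\Delta(\nu),L(\mu))\cong\Ext^i_G(L(\mu),\nabla(\nu))$. The
parity vanishing of these groups, given by Corollary~\ref{cor.ext}, is the
definition of a Kazhdan-Lusztig theory in \cite[3.3]{CPS2}. Under this
condition \cite[Cor~3.6(a)]{CPS2} states that
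$\dim\Ext^i_G(L(\lambda),L(\mu))$ equals
$$\sum_{\nu\in\Lambda}\ \sum_{j+k=i}
\dim\Ext^j_G(L(\lambda),\nabla(\nu))\,\dim\Ext^k_G(\Delta(\nu),L(\mu)).$$
Corollary~\ref{cor.ext} turns this into the required formula.
\end{proof}

\end{document}
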